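# Optimal Fluctuations of the KPZ Equation with Two-Sided Brownian Data: Uniqueness off the Symmetry Axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** At short times, the large deviations of the KPZ height at one point are governed by a non-convex variational problem. Its optimality conditions form a mean field game whose coupling is attractive in the upper tail. We study this problem for Brownian initial data with arbitrary drifts on the two half-lines, and for an arbitrary observation point. Off the axis of mirror symmetry, we prove that the minimizer is unique at every height and that the rate function is real analytic and strictly convex in the height. In the upper tail we compute the rate function explicitly. Uniqueness fails only on the axis, above an explicit critical height. There the rate function has a corner in the asymmetry parameter, whose size we also compute. For the stationary interface this proves the phase diagram predicted by Smith, Kamenev and Meerson.

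**Keywords.** KPZ equation, weak noise theory, dynamical phase transition, forward-backward system, inverse scattering, polarization

*2020 AMS Mathematics subject classification:* 60F10, 60H15, 37K15, 49N80, 82C26

## 1. Introduction

The Kardar–Parisi–Zhang equation [8] is the basic model of a randomly growing interface. We consider it with weak noise and two-sided Brownian initial data:
$$\partial_t h_\varepsilon=\partial_{xx}h_\varepsilon+(\partial_xh_\varepsilon)^2+\sqrt{2\varepsilon}\,\xi,\qquad h_\varepsilon(0,x)=\sqrt\varepsilon B(x)+\theta x+v|x|. \tag{1.1}$$
Here $\xi$ is space-time white noise, $B$ is an independent standard two-sided Brownian motion, and the solution is taken in the Hopf–Cole sense. By scaling, $\varepsilon\to0$ is the short-time limit. The case $\theta=v=0$ is the stationary interface, $v>0$ is a valley, and $v<0$ is a peak. Moving the observation point amounts to changing the tilt $\theta$, so it suffices to study $h_\varepsilon(1,0)$.

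The probability that $h_\varepsilon(1,0)\approx H$ is about $e^{-\Phi/\varepsilon}$, where
$$\Phi(H,\theta,v):=\inf\Big\{\int_0^1\!\!\int_{\mathbb R}\rho^2+\frac12\int_{\mathbb R}(b')^2:\ b(0)=0,\ \log q(1,0)=H\Big\}, \tag{1.2}$$
and $q$ solves $q_t=q_{xx}+2\rho q$ with $q(0,x)=e^{b(x)+\theta x+v|x|}$. A minimizer describes the most likely way to reach the height $H$. With $h=\log q$ and a Lagrange multiplier $\lambda$, it satisfies
$$h_t=h_{xx}+h_x^2+2\rho,\qquad \rho_t=-\rho_{xx}+2(\rho h_x)_x,\qquad \rho(1,\cdot)=\lambda\delta_0. \tag{1.3}$$
After reversing time, this is a mean field game system in the sense of Lasry–Lions [13]. For $\lambda\le0$ the coupling is monotone and the problem is convex. For $\lambda>0$ the coupling is attractive, and uniqueness can fail.

The weak noise theory of the KPZ equation was developed by Kolokolov–Korshunov [9] and Meerson–Katzav–Vilenkin [15], among others. For $\theta=v=0$, Janas–Kamenev–Meerson [7] found that the optimal path loses its mirror symmetry above a critical height. Krajenbrink–Le Doussal [10] computed that height, and the rate function for symmetric drifts, by analytic continuation of an exact formula. They later recovered these results by inverse scattering [11, 12]. Simulations appear in Hartmann–Meerson–Sasorov [6].

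Smith–Kamenev–Meerson [17] moved the observation point to $x=L$ and proposed a phase diagram of ferromagnetic type, with $H$ as inverse temperature and $L$ as magnetic field. In this picture the optimal path is unique for $L\ne0$, and a first-order transition occurs when $L$ changes sign at a supercritical height. They supported it by a Landau theory, asymptotic limits and numerics.

On the rigorous side, Lin–Tsai [14] proved the Freidlin–Wentzell principle for deterministic initial data. Gaudreau Lamarre–Lin–Tsai [5] identified the limit shape in the deep upper tail of the narrow wedge. Tsai [19] justified the inverse scattering method for deterministic initial data. We know of no published proof of the phase diagram of [17].

We establish this phase diagram, and we do so for all drifts $(\theta,v)$. The main point is an analogue of the absence of phase transitions in a nonzero field: for $\theta\neq0$ there is no transition at any height. Inverse scattering alone does not decide this, because it leaves several candidate branches. We select one by a two-point rearrangement, and we prove that the height is strictly monotone along it by comparing the scattering data with a killed random walk.

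Several of our tools come from earlier work.

- The Lax pair is a gauge transform of the one in [11, 19], and the scattering computation for Brownian data follows [12].
- Time reversal was used in weak noise theory by Smith–Meerson [18].
- The two-point rearrangement is that of Baernstein–Taylor [1].
- Propagating a one-sided second-order condition along a forward-backward system is a technique from mean field games; see Gangbo–Mészáros–Mou–Zhang [4] and Mou–Zhang [16]. Here the propagated condition is the sign of $h_{xx}+\rho$.

Section 2 sets up the variational problem and Section 3 states the result. Section 4 treats the propagated monotonicity and time reversal. Sections 5 and 6 analyze the scattering data, and Section 7 completes the proof and returns to (1.1). Three technical proofs are in the Appendix.

## 2. The weak noise problem

Let $G_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$. Let $\mathbb H$ be the Hilbert space of pairs $\omega=(\rho,b)$ with $\rho\in L^2((0,1)\times\mathbb R)$, $b(0)=0$ and $b'\in L^2(\mathbb R)$, normed by $\|\omega\|^2=2\|\rho\|_2^2+\|b'\|_2^2$. The action in (1.2) is $S(\omega)=\frac12\|\omega\|^2$.

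Let $K_\rho(r,y;t,x)$ be the fundamental solution of $\partial_t-\partial_{xx}-2\rho$, defined by its Duhamel series. Set
$$q(t,x):=\int K_\rho(0,y;t,x)e^{b(y)+\theta y+v|y|}dy,\qquad \mathcal H(\omega):=\log q(1,0).$$
Thus $\Phi$ is the infimum of $S$ on $\{\mathcal H=H\}$. The reflection $x\mapsto-x$ exchanges the problems with tilts $\theta$ and $-\theta$. The typical height is
$$H_0(\theta,v):=\mathcal H(0)=\log\int G_1(y)e^{\theta y+v|y|}dy.$$
It is even in $\theta$ and increasing in $v$. We put $H_*:=H_0(\theta,|v|)$.

**Lemma 2.1.** *The kernel $K_\rho$ is continuous for $r<t$, and $C^{-1}\le K_\rho(r,y;t,x)/G_{t-r}(x-y)\le C$ with $C=C(\|\rho\|_2)$. The functional $\mathcal H$ is real analytic and weakly sequentially continuous in $(\omega,\theta)$. It is convex in $\omega$, strictly increasing in $\rho$, nondecreasing in $b$, and takes all real values.*

The proof is in the Appendix.

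**Definition 2.2.** We call $\omega$ a *critical point* with *multiplier* $\lambda$ and *height* $H$ if $\omega=\lambda\nabla\mathcal H(\omega)$ and $\mathcal H(\omega)=H$.

Differentiating the Duhamel series, the first condition reads
$$\rho=pq,\quad p(t,x):=\lambda e^{-H}K_\rho(t,x;1,0),\qquad b'(x)=\begin{cases}\int_x^\infty\rho(0,y)dy,&x>0,\\ -\int_{-\infty}^x\rho(0,y)dy,&x<0.\end{cases} \tag{2.1}$$
By the semigroup property and Lemma 2.1, for $t<1$,
$$\int\rho(t,x)dx=\lambda,\qquad |\rho(t,x)|\le CG_{1-t}(x)e^{C|x|}. \tag{2.2}$$
In particular $b$ has finite limits at $\pm\infty$, and
$$\Delta:=b(+\infty)-b(-\infty)=\int y\rho(0,y)dy=\lambda\,\partial_\theta\mathcal H(\omega).$$

**Lemma 2.3.** *Fix $v$.*

*(i) Minimizers exist and are critical points, and $\Phi$ is continuous. If $(H_n,\theta_n)\to(H,\theta)$, then corresponding minimizers converge in $\mathbb H$ along a subsequence, together with their multipliers, to a minimizer for $(H,\theta)$.*

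*(ii) Suppose that on an interval of heights one can choose minimizers whose multiplier $\lambda(H)$ is continuous. Then $\partial_H\Phi=\lambda(H)$ there, and every minimizer has this multiplier. The same holds for $\partial_\theta\Phi$ and $-\Delta$.*

*(iii) If $\mathcal H(\omega)>H\ge H_0$, then $S(\omega)>\Phi(H,\theta,v)$.*

**Proof.** Weak continuity gives existence. Since $\nabla\mathcal H\neq0$, the Lagrange rule applies. Perturbing a minimizer in the direction $\nabla\mathcal H$ and using the implicit function theorem gives
$$\Phi(H+\delta,\theta+\eta,v)\le\Phi(H,\theta,v)+\lambda\delta-\Delta\eta+o(|\delta|+|\eta|). \tag{2.3}$$
So $\Phi$ is upper semicontinuous. The minimizers in (i) are therefore bounded. Any weak limit is admissible, hence minimizing, and the norms converge. This gives strong convergence and the continuity of $\Phi$. The multipliers converge because $\lambda=\langle\omega,\nabla\mathcal H\rangle/\|\nabla\mathcal H\|^2$.

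For (ii), apply (2.3) with both signs of $\delta$. The resulting bounds on the Dini derivatives show that the continuous function $\Phi-\int\lambda\,dH$ is constant. Then (2.3) forces every multiplier to equal $\partial_H\Phi$. The variable $\theta$ is treated in the same way.

For (iii), we have $\mathcal H(\tau\omega)=H$ for some $\tau\in[0,1)$. ∎

**Proposition 2.4.** *The multiplier of a critical point has the sign of $H-H_0$. For $H\le H_0$ there is exactly one critical point of height $H$. In a neighborhood of $(-\infty,H_0]$, the multiplier of the minimizer is an analytic function of $H$ with positive derivative.*

**Proof.** By (2.1), $\rho$ and $b$ have the sign of $\lambda$, so the first claim follows from the monotonicity of $\mathcal H$. If $\lambda\le0$, a critical point minimizes the strictly convex functional $S-\lambda\mathcal H$. It is then the unique minimizer of $S$ on its level set.

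For $\lambda\le0$ we also have $I-\lambda D^2\mathcal H\ge I$. So near such a point the critical points form an analytic curve, on which
$$dH/d\lambda=\langle\nabla\mathcal H,(I-\lambda D^2\mathcal H)^{-1}\nabla\mathcal H\rangle>0.$$
By Lemma 2.3 (i), the minimizers at nearby heights lie on this curve. ∎

## 3. The phase diagram

Let $\theta\ge0$. Integrating upwards along any vertical line in $\{\operatorname{Re}s<-|v|\}$, define
$$c_n:=\frac1{2\pi i}\int\frac{e^{n(s+\theta)^2}}{(s^2-v^2)^n}\,ds,\qquad \Lambda(z):=\sum_{n\ge1}\frac{c_n}{n}z^n. \tag{3.1}$$
For $\kappa>|v|$ put
$$z(\kappa):=(\kappa^2-v^2)e^{-(\kappa+\theta)^2},\qquad m(\kappa):=\kappa+\Lambda(z(\kappa)),\qquad \mathsf H(\kappa):=\log\frac{m(\kappa)^2-v^2}{z(\kappa)}. \tag{3.2}$$
We show in Section 6 that the series converges and that $\mathsf H$ is an increasing bijection from $(|v|,\infty)$ onto $(H_*,\infty)$. The *critical height* $H_c(v)$ is the value of $\mathsf H(\sqrt{1+v^2})$ at $\theta=0$.

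**Theorem 3.1.** *Let $v\in\mathbb R$.*

*(i) If $\theta\ne0$, problem (1.2) has exactly one minimizer for every $H\in\mathbb R$. The function $\Phi(\cdot,\theta,v)$ is real analytic on $\mathbb R$, with $\partial_H^2\Phi>0$. Moreover $\Phi$ is $C^1$ in $(H,\theta)$ on $\{\theta\neq0\}$.*

*(ii) For every $\theta$, $\Phi$ is $C^1$ in $H$ and vanishes at $H_0$, and $\partial_H\Phi+v$ is even in $v$. For $\theta\ge0$ and $\kappa>|v|$,*
$$\partial_H\Phi(\mathsf H(\kappa),\theta,v)=m(\kappa)-v. \tag{3.3}$$

*(iii) Let $\theta=0$. If $H\le H_c(v)$, the minimizer is unique and $\partial_\theta\Phi=0$. If $H=\mathsf H(\kappa)>H_c(v)$, there are exactly two minimizers, which are mirror images of each other, and*
$$\partial_\theta\Phi(H,0^\pm,v)=\mp(\kappa^2-\kappa_\flat^2)\ne0. \tag{3.4}$$
*Here $\kappa_\flat$ is the solution of $z(\kappa_\flat)=z(\kappa)$ in $(|v|,\sqrt{1+v^2})$.*

**Example 3.2.** Consider the stationary interface observed at $x=L$. A Brownian bridge ending at $L$ is a bridge ending at $0$ plus $tL$, and $G_1(L-y)=G_1(y)e^{yL/2-L^2/4}$. Hence the shear $\rho(t,x)\mapsto\rho(t,x+tL)$ turns the constraint $\log q(1,L)=H$ into (1.2) with parameters $(H+L^2/4,\,L/2,\,0)$. So Theorem 3.1 gives the phase diagram of [17].

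For $v=0$, integrating (3.3) yields
$$\Phi(\mathsf H(\kappa),\theta,0)=\frac23\kappa^3+\theta\kappa^2+\sum_{n\ge1}\frac{2n-1}{n^2}c_nz(\kappa)^n.$$
For $\theta=v=0$ we have
$$c_n=\frac{(4n)^{n-1/2}(n-1)!}{2\sqrt\pi\,(2n-1)!},\qquad H_c(0)=1+2\log\big(1+\Lambda(e^{-1})\big)\approx1.853,$$
in agreement with the value predicted in [10].

**Remark 3.3.** We give no closed formula for $H<H_*$. The proof also uses that the amplitude of $B$ in (1.1) is the stationary one, and it does not cover other amplitudes.

### 3.1 Outline of the proof

*Step 1.* A monotonicity of the initial data propagates along (1.3). It yields a time reversal of critical points, which reduces all heights $H\le H_*$ to the convex case.

*Step 2.* For $H>H_*$, a critical point is determined by two positive numbers $\kappa_\pm$.

*Step 3.* The height is strictly monotone along the branch $\kappa_+>\kappa_-$.

*Step 4.* For $\theta>0$, every minimizer lies on this branch.

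## 4. Propagation of monotonicity

Let $\omega$ be a critical point. Put $h:=\log q$, $u:=h_x$, and
$$\bar\lambda:=\lambda+2v,\qquad F(t,x):=\int_{-\infty}^x\rho(t,y)dy-\frac\lambda2,\qquad W:=u+F-\theta .$$
We call a function *rapidly decreasing* if it decays faster than every exponential.

**Proposition 4.1.** *The functions $W,F$ are smooth on $(0,1)\times\mathbb R$ and solve*
$$\begin{aligned}W_t&=W_{xx}+2uW_x,& W(0,x)&=\tfrac{\bar\lambda}2\operatorname{sgn}x,\\ -F_t&=F_{xx}-2uF_x,& F(1,x)&=\tfrac\lambda2\operatorname{sgn}x.\end{aligned} \tag{4.1}$$
*At every time, $W_x=h_{xx}+\rho$ has the sign of $\bar\lambda$. The function $u$ is bounded, $W$ and $W_x$ extend continuously to $t=1$, and*
$$\big|W-\tfrac{\bar\lambda}2\operatorname{sgn}x\big|+\sqrt t\,|W_x|\le Ce^{-x^2/Ct}. \tag{4.2}$$
*All derivatives of $W$ and $F$ are rapidly decreasing in $x$, locally uniformly in $t\in(0,1)$.*

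**Proof.** By (2.2), $\rho$ is bounded on $[0,1-\delta]\times\mathbb R$. Since $\rho=pq$, interior parabolic estimates give smoothness. The equations for $p$ and $q$ give
$$u_t=(u_x+u^2+2\rho)_x,\qquad \rho_t=(2u\rho-\rho_x)_x. \tag{4.3}$$

By (2.1), $h(0,\cdot)$ is Lipschitz, so $q(t,x)$ is comparable to $q(0,x)$. Differentiating Duhamel's formula in $x$ shows that $u$ is bounded on $[0,1-\delta]\times\mathbb R$. It also shows that $u(t,\cdot)\to u(0,\cdot)$ as $t\to0$, locally uniformly off $x=0$.

Integrating the second equation in (4.3) gives the equation for $F$. Adding the first gives the equation for $W$. The two boundary conditions follow from (2.1) and (2.2).

For $t<1$, let $dY_r=2u(t-r,Y_r)dr+\sqrt2\,d\beta_r$ with $Y_0=x$, where $\beta$ is a Brownian motion. The drift is bounded, so $Y_t\ne0$ almost surely. Itô's formula gives
$$W(t,x)=\tfrac{\bar\lambda}2\,\mathbb E[\operatorname{sgn}Y_t].$$
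Solutions from different starting points stay ordered, which gives the sign of $W_x$. We also get $|W|\le|\bar\lambda|/2$. Since $|F|\le|\lambda|/2$, the function $u$ is bounded on all of $[0,1)\times\mathbb R$.

The same formula now gives the first bound in (4.2). The remaining claims follow from this bound, (2.2), and interior estimates for (4.1). ∎

The system (4.1) keeps its form when we reverse time and exchange $W$ with $F$. The next result, proved in the Appendix, transfers this symmetry to critical points.

**Proposition 4.2.** *The pair*
$$\tilde\rho(t,x):=W_x(1-t,x),\qquad \tilde b(x):=H-h(1,x)+\theta x+v|x|$$
*is a critical point for the parameters $(-\theta,-v)$, with height $H$ and multiplier $\bar\lambda$. Applying this map twice returns $\omega$.*

**Corollary 4.3.** *For $H\le H_*$ there is exactly one critical point of height $H$, and $\lambda+v$ is even in $v$. For $H>H_*$, every critical point has $\lambda>0$ and $\bar\lambda>0$.*

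**Proof.** Apply Proposition 2.4 to $\omega$ and to its time reversal. One of the two problems has typical height $H_*$, and the other has typical height at most $H_*$. ∎

## 5. The scattering data

In this section $\omega$ is a critical point of height $H>H_*$. For $\zeta\in\mathbb C$ and $t\in[0,1]$, consider the equations in $x$
$$\phi''-(u+\zeta)\phi'+F_x\phi=0,\qquad \chi''+(u+\zeta)\chi'+W_x\chi=0. \tag{5.1}$$
Here $W_x=\bar\lambda\delta_0$ at $t=0$, and $F_x=\lambda\delta_0$ at $t=1$. The substitution $\psi=e^{h+\zeta x}\chi$ turns the second equation into the first.

**Lemma 5.1.** *The equations (5.1) have solutions $\phi_\pm,\chi_\pm$, entire in $\zeta$, such that $\phi_\pm-1$ and $\chi_\pm-1$ are rapidly decreasing at $\pm\infty$. Moreover:*

*(i) for $x\ne0$, these solutions and their $x$-derivatives are continuous in $t\in[0,1]$;*

*(ii) for $0<t<1$ they are smooth, and their derivatives in $(t,x)$ are rapidly decreasing at the same end;*

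*(iii) for fixed $t\in(0,1)$ and $x$, as $\zeta\to\infty$ in $\{\pm\operatorname{Re}\zeta\ge0\}$, both $\phi_\pm$ and $\chi_\mp$ tend to $1$ and their $x$-derivatives stay bounded.*

The proof is in the Appendix.

Put $\psi_\pm:=e^{h+\zeta x}\chi_\pm$. For two solutions of the first equation in (5.1), the bracket
$$[\phi,\psi]:=e^{-h-\zeta x}(\phi\psi'-\phi'\psi)$$
does not depend on $x$. From now on we write
$$s:=-\zeta-\theta,\qquad z:=\lambda\bar\lambda e^{-H},\qquad f(s):=e^{(s+\theta)^2},\qquad D(s):=zf(s)-(s^2-v^2).$$

**Proposition 5.2.** *The functions*
$$A_\pm(s):=(s+v)\Big(1-\bar\lambda\int_0^\infty e^{-(s+v)y-b(\mp y)}dy\Big),\qquad \operatorname{Re}s>-v, \tag{5.2}$$
*extend to entire functions. For all $t$,*
$$\begin{gathered}{}[\phi_\pm,\psi_\pm]=-s\pm v,\qquad[\phi_-,\psi_+]=-A_+(s),\qquad[\phi_+,\psi_-]=A_-(-s),\\ [\phi_-,\phi_+]=\lambda e^{-H+\zeta^2(1-t)},\qquad[\psi_-,\psi_+]=\bar\lambda e^{\zeta^2t}.\end{gathered} \tag{5.3}$$
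*Consequently*
$$A_+(s)A_-(-s)=D(s). \tag{5.4}$$

**Proof.** *Time dependence.* For $Y=(\phi,\phi')^\top$, the first equation in (5.1) reads $Y_x=UY$. Define
$$U=\begin{pmatrix}0&1\\-\rho&u+\zeta\end{pmatrix},\qquad V=\begin{pmatrix}\rho&u-\zeta\\ \rho_x-(u-\zeta)\rho&\rho+u_x+u^2-\zeta^2\end{pmatrix}.$$
The first row of $U_t-V_x+UV-VU$ vanishes identically, and the second row vanishes by (4.3). So if $Y_x=UY$ for all $t$, then $Y_t-VY$ solves the same equation in $x$.

Take $\phi=\phi_\pm$ or $\phi=e^{-\zeta^2t}\psi_\pm$. The first component of $Y_t-VY$ is then, respectively,
$$\partial_t\phi_\pm-(u-\zeta)\phi_\pm'-\rho\phi_\pm\qquad\text{or}\qquad e^{h+\zeta x-\zeta^2t}\big(\partial_t\chi_\pm-(u-\zeta)\chi_\pm'+W_x\chi_\pm\big).$$
Both are rapidly decreasing at $\pm\infty$, together with their derivatives. Since $U$ is bounded in $x$, it follows that $Y_t=VY$. As $\operatorname{tr}V=h_t-\zeta^2$, the bracket of any two of these four solutions is proportional to $e^{-\zeta^2t}$. By Lemma 5.1 (i), it remains to compute each bracket at one time in $[0,1]$.

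*Evaluation.* We have
$$[\phi,e^{h+\zeta x}\chi]=\phi\chi'+\big((u+\zeta)\phi-\phi'\big)\chi. \tag{5.5}$$
Letting $x\to\pm\infty$, where $u\to\theta\pm v$, gives $[\phi_\pm,\psi_\pm]=-s\pm v$.

At $t=1$ we have $\phi_\pm=1$ on $\{\pm x\ge0\}$ and $\phi_-'(0^+)=-\lambda$. Hence $[\phi_-,\phi_+]=\lambda e^{-H}$.

At $t=0$ we have $\chi_\pm=1$ on $\{\pm x\ge0\}$, $\chi_-'(0^+)=-\bar\lambda$ and $\chi_+'(0^-)=\bar\lambda$. Hence $[\psi_-,\psi_+]=\bar\lambda$.

Still at $t=0$, on $x<0$ we have $\rho=-u_x$ and $u+\zeta=b'-v-s$. So $(u+\zeta)\phi_--\phi_-'$ is constant there, equal to $-(s+v)$. For $\operatorname{Re}s>-v$, solving this first-order equation gives
$$\phi_-(0)=(s+v)\int_0^\infty e^{-(s+v)y-b(-y)}dy.$$
Evaluating (5.5) at $0^-$ yields $[\phi_-,\psi_+]=-A_+(s)$. The same computation on $x>0$ yields $[\phi_+,\psi_-]=A_-(-s)$. The brackets are entire, so $A_\pm$ extend.

Finally, any four vectors in a plane satisfy
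$$[\phi_-,\psi_+][\phi_+,\psi_-]=[\phi_-,\psi_-][\phi_+,\psi_+]-[\phi_-,\phi_+][\psi_-,\psi_+].$$
This is (5.4). ∎

Integrating by parts in (5.2), we get
$$A_\pm(s)=s+v-\bar\lambda+\bar\lambda\int_0^\infty e^{-(s+v)y}\mu_\pm(dy),\qquad\mu_\pm:=-d\,e^{-b(\mp y)}. \tag{5.6}$$
By (2.1) and (2.2), $\mu_\pm$ is a positive measure with a rapidly decreasing density and mass $1-e^{-b(\mp\infty)}<1$. Thus (5.6) holds for all $s$, and $A_\pm(s)-s$ is bounded on every right half-plane. Also
$$A_\pm(s)=s-(\lambda+v)+o(1)\qquad\text{as }s\to+\infty. \tag{5.7}$$

**Proposition 5.3.** *Two critical points with the same $\theta,v,H,\lambda$ and $A_\pm$ coincide.*

**Proof.** We use the Liouville argument of inverse scattering theory; see [2]. Mark the second critical point by a hat, and fix $t\in(0,1)$ and $x$.

The bracket $[\phi_-,\phi_+]$ never vanishes. So there are entire functions $\alpha(\zeta),\gamma(\zeta)$ with $\hat\phi_\pm=\alpha\phi_\pm+\gamma\phi_\pm'$ at $x$. By (5.3), $\psi_\pm$ and $\hat\psi_\pm$ have the same coordinates in the respective bases $\phi_\pm$ and $\hat\phi_\pm$. Hence also $\hat\psi_\pm=\alpha\psi_\pm+\gamma\psi_\pm'$, and
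$$\alpha=\frac{\hat\phi_+\psi_-'-\hat\psi_-\phi_+'}{e^{h+\zeta x}A_-(-s)},\qquad\gamma=\frac{\phi_+\hat\psi_--\psi_-\hat\phi_+}{e^{h+\zeta x}A_-(-s)}.$$
On $\{\operatorname{Re}\zeta\ge0\}$ we have $A_-(-s)=\zeta+O(1)$. So Lemma 5.1 (iii) gives $\alpha\to1$ and $\gamma\to0$ as $\zeta\to\infty$ there. The pair $\phi_-,\psi_+$ gives the same limits on $\{\operatorname{Re}\zeta\le0\}$.

By Liouville's theorem, $\hat\phi_\pm=\phi_\pm$. Two independent solutions determine the coefficients of (5.1), so $\hat\rho=\rho$. Then $\hat b=b$ by (2.1). ∎

## 6. The main branch

For real $s$ with $|s|>|v|$, put
$$\ell(s):=\log(s^2-v^2)-(s+\theta)^2.$$
This function is strictly concave on each of the two half-lines, and tends to $-\infty$ at their ends. For $z>0$, the real zeros of $D$ are the solutions of $\ell(s)=\log z$. There are at most two on each side.

The next lemma identifies (5.4) with the Wiener–Hopf factorization of a killed random walk; compare [3].

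**Lemma 6.1.** *Let $z>0$, and suppose $D$ has real zeros of both signs. Let $r_+$ be the smallest positive zero and $-r_-$ the largest negative one. Then there is a positive measure $\pi$, with all exponential moments, such that*
$$D(s)=(r_+-s)(s+r_-)\big(1-\hat\pi(s)\big),\qquad\hat\pi(s):=\int e^{sy}\pi(dy). \tag{6.1}$$
*In particular, $D$ has no zero in the strip $-r_-<\operatorname{Re}s<r_+$, which contains $\{|\operatorname{Re}s|\le|v|\}$.*

**Proof.** The second divided difference of $D$ at $s,r_+,-r_-$ equals $D(s)/((s-r_+)(s+r_-))$. By the Hermite–Genocchi formula, it also equals
$$z\int_{t_i\ge0,\ t_0+t_1+t_2=1}f''(t_0s+t_1r_+-t_2r_-)\,dt_1dt_2-1.$$
Since $f''(s)=\int y^2e^{(s+\theta)y}G_1(y)dy$, the first term has the form $\hat\pi(s)$. On $(-r_-,r_+)$ we have $D>0$, so $\hat\pi<1$ there. We conclude with $|\hat\pi(s)|\le\hat\pi(\operatorname{Re}s)$. ∎

**Proposition 6.2.** *For a critical point of height $H>H_*$, the function $A_\pm$ has exactly one zero $\kappa_\pm$ in $\{\operatorname{Re}s\ge0\}$. It is simple and real, and*
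$$\kappa_\pm>|v|,\qquad\ell(\kappa_+)=\ell(-\kappa_-)=\log z.$$
*If a second such critical point has the same $\theta,v,z$, then*
$$\frac{A_+(s)}{\hat A_+(s)}=\frac{(s-\kappa_+)(s+\hat\kappa_-)}{(s-\hat\kappa_+)(s+\kappa_-)},\qquad\lambda-\hat\lambda=(\kappa_++\kappa_-)-(\hat\kappa_++\hat\kappa_-). \tag{6.2}$$
*In particular, the critical point is determined by $\theta,v$ and $\kappa_\pm$.*

**Proof.** On $\{\operatorname{Re}s\ge-v\}$, the last term of (5.6) has modulus less than $\bar\lambda$. Apply Rouché's theorem on the circle $|s+v-\bar\lambda|=\bar\lambda$. It shows that $A_\pm$ has exactly one zero $\kappa_\pm$ in this half-plane. This zero is simple, hence real.

By (5.4), $D(\pm\kappa_\pm)=0$. So $\kappa_\pm^2>v^2$, and therefore $\kappa_\pm>|v|$. Lemma 6.1 and (5.4) exclude zeros of $A_\pm$ with $|\operatorname{Re}s|\le|v|$. This proves the first part.

By (5.4), $A_+(s)/\hat A_+(s)=\hat A_-(-s)/A_-(-s)$. Divide this function by the rational function in (6.2). The quotient is analytic in both closed half-planes and tends to $1$ at infinity, so it equals $1$. The second identity in (6.2) follows from (5.7).

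If $\hat\kappa_\pm=\kappa_\pm$, then $z$, $A_\pm$ and $\lambda$ agree, and hence so does $H$. Proposition 5.3 applies. ∎

For the rest of this section let $\theta\ge0$. Let $-c$ be the maximizer of $\ell$ on the negative half-line, and put $z_*:=e^{\ell(-c)}$. The equation $\ell'(-c)=0$ gives $c^2-v^2=c/(c-\theta)\ge1$. Since $\ell(-s)-\ell(s)=4\theta s$, we have $z(\kappa)=e^{\ell(\kappa)}\le z_*$. Equality holds only when $\theta=0$ and $\kappa=c$.

For $\operatorname{Re}s<-|v|$, the function $f(s)/(s^2-v^2)$ is the transform $\int e^{sy}j(y)dy$ of the positive function
$$j:=\big(e^{\theta y}G_1(y)\big)*\big(v^{-1}\sinh(vy)\mathbf 1_{y>0}\big),$$
where $v^{-1}\sinh(vy)$ means $y$ if $v=0$. Hence $c_n=j^{*n}(0)>0$. On the line $s=-c+ik$,
$$\Big|\frac{zf(s)}{s^2-v^2}\Big|\le\frac z{z_*}e^{-k^2}. \tag{6.3}$$
So $c_nz_*^n\le(4\pi n)^{-1/2}$. Thus $\Lambda$ is analytic for $|z|<z_*$, and jointly continuous in $(z,\theta)$ for $0\le z\le z_*$.

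We will also use the following refinement of Lemma 6.1. If $z<z_*$, then $r_-<c$, the zero $-r_-$ is simple, and $D<0$ on $[-c,-r_-)$. So $\hat\pi<1$ on all of $[-c,r_+)$, and
$$-r_-\text{ is the only zero of }D\text{ in }\{-c\le\operatorname{Re}s<r_+\}. \tag{6.4}$$

**Lemma 6.3.** *If $\kappa_+>\kappa_->|v|$ and $\ell(\kappa_+)=\ell(-\kappa_-)$, then $\kappa_-<\sqrt{1+v^2}\le c$ and $\ell'(\kappa_+)>\ell'(-\kappa_-)$.*

**Proof.** Put $x=\kappa_+^2-v^2$ and $y=\kappa_-^2-v^2$, so that $x>y$. Then
$$\log(x/y)=x-y+2\theta(\kappa_++\kappa_-)\ge x-y.$$
Since $\log(x/y)<(x-y)/\sqrt{xy}$, we get $xy<1$. In particular $y<1$. Next,
$$\tfrac12\big(\ell'(\kappa_+)-\ell'(-\kappa_-)\big)=\sqrt{1+v^2/y}\,\big(y^{-1/2}-y^{1/2}\big)-\sqrt{1+v^2/x}\,\big(x^{1/2}-x^{-1/2}\big).$$
This is clearly positive if $x\le1$. If $x>1$, it is positive because $y<x$ and $y<1/x$. ∎

**Proposition 6.4.** *If a critical point of height $H>H_*$ has $\kappa_-<c$, then $\lambda+v=m(\kappa_+)$ and $H=\mathsf H(\kappa_+)$.*

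**Proof.** Here $z<z_*$ and $\kappa_-=r_-$. Write
$$1-\frac{zf(s)}{s^2-v^2}=P_+(s)P_-(s),\qquad P_+:=\frac{A_+(s)}{s-\kappa_+},\qquad P_-:=\frac{(s-\kappa_+)A_-(-s)}{v^2-s^2}.$$
The simple zero $-\kappa_-$ of $D$ belongs to the factor $A_-(-s)$. By (6.4) and Proposition 6.2, $P_+$ is therefore analytic and zero-free on $\{\operatorname{Re}s\ge-c\}$. Likewise $P_-$ is analytic and zero-free on $\{\operatorname{Re}s\le-c\}$. Each is $1+O(1/|s|)$ in its half-plane.

By Cauchy's formula and (6.3), for $\operatorname{Re}s>-c$,
$$\log P_+(s)=\frac1{2\pi i}\int_{\operatorname{Re}w=-c}\log\Big(1-\frac{zf(w)}{w^2-v^2}\Big)\frac{dw}{s-w}.$$
Multiply by $s$ and let $s\to+\infty$. By (5.7) and (3.1), we get $\kappa_+-(\lambda+v)=-\Lambda(z)$. Finally, $z=z(\kappa_+)$ and $e^H=\lambda\bar\lambda/z=((\lambda+v)^2-v^2)/z$. ∎

**Proposition 6.5.** *We have $m'>0$ and $\mathsf H'>0$, except possibly at $\kappa=c$ when $\theta=0$. The map $\mathsf H$ is a continuous increasing bijection from $(|v|,\infty)$ onto $(H_*,\infty)$.*

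**Proof.** Let $z=z(\kappa)<z_*$. We have
$$m'(\kappa)=1+\ell'(\kappa)\,z\Lambda'(z),\qquad e^{\mathsf H(\kappa)}=f(\kappa)+\big(2\kappa+\Lambda(z)\big)\frac{\Lambda(z)}z. \tag{6.5}$$
If $\ell'(\kappa)\ge0$, both claims follow from $c_n>0$.

Suppose $\ell'(\kappa)<0$, so that $r_-<\kappa$. Sum the geometric series in (3.1) on the line $\operatorname{Re}s=-c$, and move the contour to the imaginary axis. By (6.4), only the pole at $-r_-$ is crossed. Hence
$$z\Lambda'(z)=-\frac1{2\pi i}\int_{\operatorname{Re}s=-c}\frac{zf}{D}\,ds=\frac1{|\ell'(-r_-)|}-\frac1{2\pi}\int_{\mathbb R}\frac{zf(ik)}{D(ik)}\,dk.$$
By (6.1), on the imaginary axis,
$$\frac{zf(s)}{D(s)}=zf(s)\cdot\frac1{r_+-s}\cdot\frac1{s+r_-}\cdot\sum_{n\ge0}\hat\pi(s)^n.$$
Each factor is the Fourier transform of a finite positive measure, and the first is Gaussian. By Fourier inversion, the integral over $k$ is positive. With Lemma 6.3 this gives
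$$|\ell'(\kappa)|\,z\Lambda'(z)<\frac{|\ell'(\kappa)|}{|\ell'(-r_-)|}<1.$$
Thus $m'>0$, and then $\mathsf H'=2mm'/(m^2-v^2)-\ell'(\kappa)>0$.

By (6.5), $\mathsf H\to\infty$ as $\kappa\to\infty$. As $\kappa\downarrow|v|$,
$$e^{\mathsf H}\to f(|v|)+2|v|c_1=\int e^{(\theta+|v|)y}G_1(y)dy+2\int_0^\infty\sinh(|v|y)e^{-\theta y}G_1(y)dy=e^{H_*}.$$
This completes the proof. ∎

## 7. Uniqueness of minimizers

So far we have only used the optimality conditions. Global minimality enters through the following lemma.

**Lemma 7.1.** *If $\theta>0$ and $H>H_*$, then every minimizer satisfies $b(y)\ge b(-y)$ for all $y>0$, and $\kappa_+>\kappa_-$.*

**Proof.** For a function $g$ on $\mathbb R$, let $g^\sharp(y)$ be the larger of $g(y)$ and $g(-y)$ when $y>0$, and the smaller when $y<0$. Let $\omega^\sharp:=(\rho^\sharp,b^\sharp)$. Then $S(\omega^\sharp)=S(\omega)$.

For nonnegative functions, write $g\prec\hat g$ if, for all $y>0$,
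$$\hat g(-y)\le\hat g(y),\qquad\max\{g(y),g(-y)\}\le\hat g(y),\qquad g(y)+g(-y)\le\hat g(y)+\hat g(-y).$$
This relation is preserved by sums. It implies $\eta g\prec\eta^\sharp\hat g$ for $\eta\ge0$, because
$$\eta(y)g(y)+\eta(-y)g(-y)\le\eta^\sharp(-y)\big(g(y)+g(-y)\big)+\big(\eta^\sharp(y)-\eta^\sharp(-y)\big)\max\{g(y),g(-y)\}.$$
It is also preserved by convolution with $G_t$. Indeed, for $x,y>0$ we have $G_t(x-y)\ge G_t(x+y)$, and
$$G_t*g(\pm x)=\int_0^\infty\Big[G_t(x+y)\big(g(y)+g(-y)\big)+\big(G_t(x-y)-G_t(x+y)\big)g(\pm y)\Big]dy.$$

Since $\rho\ge0$, the Duhamel series gives $K_\rho(0,\cdot\,;1,0)\prec K_{\rho^\sharp}(0,\cdot\,;1,0)$. Hence
$$g:=K_\rho(0,\cdot\,;1,0)e^{b+v|\cdot|}\ \prec\ \hat g:=K_{\rho^\sharp}(0,\cdot\,;1,0)e^{b^\sharp+v|\cdot|}.$$
Now
$$e^{\mathcal H(\omega)}=\int_0^\infty\Big[e^{-\theta y}\big(g(y)+g(-y)\big)+2\sinh(\theta y)g(y)\Big]dy,$$
and the same formula with $\hat g$ gives $e^{\mathcal H(\omega^\sharp)}$.

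Suppose $b(y)<b(-y)$ for some $y>0$. Then $g<\hat g$ near $y$, so $\mathcal H(\omega^\sharp)>H$. This contradicts Lemma 2.3 (iii).

By (5.2),
$$\bar\lambda\int_0^\infty e^{-(\kappa_\pm+v)y-b(\mp y)}dy=1. \tag{7.1}$$
Hence $\kappa_+\ge\kappa_-$. Equality is impossible, since $\ell(\kappa)\ne\ell(-\kappa)$ for $\theta>0$. ∎

**Proof of Theorem 3.1.** By reflection we may assume $\theta\ge0$. For $H\le H_*$, uniqueness is given by Corollary 4.3.

*Step 1: $\theta>0$ and $H>H_*$.* By Lemmas 7.1 and 6.3, every minimizer has $\kappa_-<c$. By Proposition 6.4,
$$H=\mathsf H(\kappa_+),\qquad\lambda=m(\kappa_+)-v. \tag{7.2}$$
By Proposition 6.5, $H$ determines $\kappa_+$. It then determines $z$, and also $\kappa_-=r_-$. Proposition 6.2 gives uniqueness.

*Step 2: $\theta=0$ and $H>H_*$.* Here $c=\sqrt{1+v^2}$. Let $\theta_n\downarrow0$. By Lemma 2.3 (i), a subsequence of the minimizers from Step 1 converges to a minimizer $\omega_+$, and $\lambda$ and $z$ converge. By (7.1), the roots $\kappa_\pm$ converge too.

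Thus $\omega_+$ satisfies (7.2) and $\kappa_-\le\min\{\kappa_+,c\}$. Writing $H=\mathsf H(\kappa)$, we have
$$(\kappa_+,\kappa_-)=(\kappa,\kappa)\ \text{ if }H\le H_c(v),\qquad(\kappa_+,\kappa_-)=(\kappa,\kappa_\flat)\ \text{ if }H>H_c(v).$$

The multiplier of $\omega_+$ is continuous in $H$. By Lemma 2.3 (ii), all minimizers at height $H$ have the same $\lambda$, and hence the same $z$. By (6.2) they have the same sum $\kappa_++\kappa_-$. The equation $\ell=\log z$ has at most two positive roots, so this sum determines the unordered pair $\{\kappa_+,\kappa_-\}$.

By (5.2), reflection exchanges $\kappa_+$ and $\kappa_-$. So Proposition 6.2 shows that the minimizers are exactly $\omega_+$ and its mirror image. These coincide if and only if $H\le H_c(v)$.

*Step 3: regularity.* In all cases the multiplier is uniquely determined by $(H,\theta,v)$. By Lemma 2.3 it is continuous and equals $\partial_H\Phi$. Then (7.2) gives (3.3). The quantity $\lambda+v$ is even in $v$ by Corollary 4.3 for $H\le H_*$, and by (3.2) for $H>H_*$. This proves (ii).

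Let $\theta>0$. By the evenness just shown we may assume $v\ge0$, so that $H_*=H_0$. Propositions 2.4 and 6.5 show that $\lambda$ is analytic in $H$ on all of $\mathbb R$, with positive derivative. The minimizer depends continuously on $(H,\theta)$, so Lemma 2.3 (ii) shows that $\Phi$ is $C^1$, with $\partial_\theta\Phi=-\Delta$. This proves (i).

*Step 4: the corner.* Letting $\theta\downarrow0$, we find that $\partial_\theta\Phi(H,0^+,v)=-\Delta$, evaluated at the limiting minimizer. If the minimizer at $\theta=0$ is unique, it is even, and $\Delta=0$.

Otherwise the limit is $\omega_+$. Apply (6.2) to $\omega_+$ and its mirror image to get
$$\frac{A_+(s)}{A_-(s)}=\frac{s^2-\kappa^2}{s^2-\kappa_\flat^2}.$$
By (5.6), $A_\pm(-v)=-\bar\lambda e^{-b(\mp\infty)}$. Hence
$$e^\Delta=\frac{\kappa^2-v^2}{\kappa_\flat^2-v^2}=e^{\kappa^2-\kappa_\flat^2}.$$
Since $\Phi$ is even in $\theta$, this proves (3.4). ∎

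### 7.1 Large deviations for the KPZ equation

We use the Freidlin–Wentzell principle of Lin–Tsai [14], in the following form after a change of time scale. Let $Z_\varepsilon$ solve
$$\partial_tZ=\partial_{xx}Z+\sqrt{2\varepsilon}\,\xi Z,\qquad Z(0,\cdot)=\delta_0.$$
For every $a\in\mathbb R$, the function $Z_\varepsilon(1,\cdot)$ satisfies a large deviation principle with speed $1/\varepsilon$ in the space of continuous functions normed by $\sup_ye^{-a|y|}|g(y)|$. The good rate function is
$$g\mapsto\inf\{\|\rho\|_2^2:\ K_\rho(0,0;1,\cdot)=g\}.$$

**Corollary 7.2.** *The height $h_\varepsilon(1,0)$ in (1.1) satisfies a large deviation principle with speed $1/\varepsilon$ and rate function $\Phi(\cdot,\theta,v)$.*

*Let $H>H_0$, and condition on $\{h_\varepsilon(1,0)\ge H\}$. If $\theta\ne0$ or $H\le H_c(v)$, then $\sqrt\varepsilon B$ converges in probability, locally uniformly, to the profile $b$ of the unique minimizer. Otherwise it converges in law to an equal mixture of two distinct mirror-image profiles.*

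**Proof.** By time reversal of the noise, the pair $(B,e^{h_\varepsilon(1,0)})$ has the law of
$$\Big(B,\ \int Z_\varepsilon(1,y)e^{\sqrt\varepsilon B(y)+\theta y+v|y|}dy\Big),$$
with $Z_\varepsilon$ independent of $B$. Regard $Z_\varepsilon(1,\cdot)$ as an element of $L^1(e^{a|y|}dy)$ with $a>|\theta|+|v|+1$. Regard $\sqrt\varepsilon B$ as an element of the space of continuous sublinear functions, normed by $\sup_y|b(y)|/(1+|y|)$. The integral is continuous on the product of these two separable spaces.

The result of [14], Schilder's theorem and the contraction principle now give a joint large deviation principle for $(\sqrt\varepsilon B,h_\varepsilon(1,0))$. Its second marginal has rate function $\Phi$.

Since $\Phi$ is continuous and strictly increasing on $[H_0,\infty)$, the conditional law concentrates on the profiles of the minimizers at height $H$. Apply Theorem 3.1. In the last case the two profiles differ because $\Delta\ne0$, and their weights are equal by symmetry. ∎

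## 8. Appendix

**Proof of Lemma 2.1.** The $n$-th term of the Duhamel series is the pairing of $\rho^{\otimes n}$ with a product of heat kernels on the time simplex. Since $G_t^2=(8\pi t)^{-1/2}G_{t/2}$, this product has $L^2$ norm at most
$$C^n\,\Gamma\big(\tfrac{n+1}2\big)^{-1/2}G_{t-r}(x-y).$$
It also depends continuously, in $L^2$, on the endpoints. This gives the upper bound, the continuity of $K_\rho$, and convergence of the series uniformly on bounded sets of $\rho$.

The ratio $K_\rho/G_{t-r}$ is the expectation of $\exp(2\int\rho)$ along a Brownian bridge. Jensen's inequality gives the lower bound. The same formula gives monotonicity and, by Hölder's inequality, convexity.

Since $|b(y)|\le\|b'\|_2|y|^{1/2}$, the function $e^{\mathcal H}$ is entire in $(\omega,\theta)$. If $\omega_k\rightharpoonup\omega$, then $\rho_k^{\otimes n}\rightharpoonup\rho^{\otimes n}$ and $b_k\to b$ locally uniformly. Dominated convergence gives weak continuity. Finally, along $\rho=0$ and $b=\tau\min\{|y|,1\}$, we have $\mathcal H\to\pm\infty$ as $\tau\to\pm\infty$. ∎

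**Proof of Proposition 4.2.** By (4.2), $\tilde\rho\in L^2$. Since $u(1,\cdot)=\theta+W(1,\cdot)-\frac\lambda2\operatorname{sgn}$, we have
$$\tilde b'=\tfrac{\bar\lambda}2\operatorname{sgn}-W(1,\cdot).$$
So $\tilde b'\in L^2$, and $\tilde b$ satisfies the last equation in (2.1).

Put $\tilde q(t,x):=e^H/q(1-t,x)$ and $\tilde p:=\tilde\rho/\tilde q$. From $h_t=u_x+u^2+2\rho$ and $(W_x)_t=(W_x)_{xx}+2(uW_x)_x$, direct differentiation gives
$$\tilde q_t=\tilde q_{xx}+2\tilde\rho\tilde q,\qquad-\tilde p_t=\tilde p_{xx}+2\tilde\rho\tilde p.$$
The function $\tilde q$ is continuous on $[0,1]\times\mathbb R$ and grows at most exponentially. It satisfies $\tilde q(0,x)=e^{\tilde b(x)-\theta x-v|x|}$ and $\tilde q(1,0)=e^H$. The potential $\tilde\rho$ is bounded away from $t=1$, so $\tilde q$ is the solution given by $K_{\tilde\rho}$.

Similarly, for $t<t'<1$,
$$\tilde p(t,x)=\int K_{\tilde\rho}(t,x;t',y)\tilde p(t',y)dy.$$
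By (4.1) and (4.2), $\tilde p(t',\cdot)\to\bar\lambda e^{-H}\delta_0$ as $t'\to1$, with uniform Gaussian tails. Hence $\tilde p=\bar\lambda e^{-H}K_{\tilde\rho}(\cdot,\cdot\,;1,0)$, and (2.1) holds.

The map acts on heights by $h\mapsto H-h(1-t,x)$. Since $h$ determines $\omega$, it is an involution. ∎

**Proof of Lemma 5.1.** We treat $\phi_+$. The other three cases follow by changing the signs of $x$ or of $u+\zeta$, and replacing $F$ by $W$ where needed.

For $y\ge x$, put
$$E(x,y):=e^{h(t,x)-h(t,y)-\zeta(y-x)},\qquad N(x,y):=\int_x^yE(x',y)dx'.$$
We solve
$$\phi_+(x)=1-\int_x^\infty N(x,y)\phi_+(y)F_x(dy),\qquad\text{so that}\qquad\phi_+'(x)=\int_x^\infty E(x,y)\phi_+(y)F_x(dy).$$
Since $u$ is bounded, $|E|+|N|\le Ce^{C(y-x)}$, locally uniformly in $\zeta$. The $n$-th iterate is therefore bounded by
$$\frac{C^n}{(n-1)!}\int_x^\infty e^{C(y-x)}F_x(dy).$$
By (2.2) and Proposition 4.1, the measures $F_x$ and $W_x$ are positive, weakly continuous in $t\in[0,1]$, and have uniform Gaussian tails. So the series converges, is entire in $\zeta$, and has the stated decay.

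The kernel $N$ is continuous in $(t,x,y)$ and vanishes on the diagonal. Each iterate is thus continuous in $t$, which gives (i). Differentiating the integral equation and using the last assertion of Proposition 4.1 gives (ii).

For $\operatorname{Re}\zeta\ge0$ we have $|E|\le e^{C(y-x)}$. An integration by parts gives $|N|\le C|\zeta|^{-1}e^{C(y-x)}$, with $C$ independent of $\zeta$. This gives (iii). ∎
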